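\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
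\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

\title{Local inequalities for $cA_k$ singularities, uniformly in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the self-intersection of a mobile linear system at a non-canonical centre of type $cA_k$ in terms of the length of an embedded point of a multiplier ideal. On a Fano 3-fold this length is at most an anti-plurigenus. The bound therefore does not decay with $k$, unlike the $4n^2/(k+1)$-inequality of Krylov, Okada and Paemurru. As a consequence, we remove the bound on $k$ from their birational rigidity theorem for 81 of its 95 families, and in 42 families we also allow arbitrary isolated $cD$ and $cE$ points. For three of the remaining families we show that some bound on $k$ is necessary.
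\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\CC$. Fano varieties are assumed to be $\QQ$-factorial and terminal.

\begin{definition}
A Fano variety of Picard number one is \emph{birationally rigid} if every Mori fibre space birational to it is isomorphic to it.
\end{definition}

If $X$ is not rigid, it carries a mobile linear system $\cM\sim_\QQ -nK_X$ for which $(X,\frac1n\cM)$ is not canonical. To rule out a point as a non-canonical centre, one bounds the multiplicity of the self-intersection of $\cM$ from below and compares it with the degree of $X$. For $cA_k$ points the known bound is due to Krylov, Okada and Paemurru.

\begin{theorem}[{\cite[Theorem 1.3]{KOP}}]\label{thm:KOP}
Let $\cM$ be a mobile linear system of Cartier divisors on a 3-fold $X$, with general members $D_1,D_2$, and let $n>0$ be rational. If an isolated $cA_k$ point $P$ is a non-canonical centre of $(X,\frac1n\cM)$, then
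\[
\mult_P(D_1\cdot D_2)>\frac4{k+1}n^2.
\]
\end{theorem}

They deduce birational rigidity for 77 families of weighted hypersurfaces and 18 families of codimension two, listed in \cite[Tables 1 and 2]{KOP}, provided that $k\le k_{\mathrm{cA}}$. Here $k_{\mathrm{cA}}$ depends on the family and lies between 1 and 19. The restriction comes from the decay of $4/(k+1)$, and this constant is optimal for germs \cite{CCO}.

We show that the multiplicity can be small only if certain multiplier ideals have long embedded points. For an integer $m\ge1$, let $\lambda_m$ be the length of the largest submodule of finite length of
\[
\cO_{X,P}\big/\cJ\big(\tfrac{m+1-\varepsilon}n\cM\big),\qquad 0<\varepsilon\ll1.
\]

\begin{theorem}[= Theorem \ref{thm:local} and Corollary \ref{cor:fano}]\label{intro:local}
In the situation of Theorem \ref{thm:KOP}, let $0\le p<m$ be integers with $\lambda_m<\binom{p+2}2$. Then
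\[
\mult_P(D_1\cdot D_2)>\max\Big\{\frac4{k+1},\ \frac{4(m-p)}{(m+1)^2}\Big\}\,n^2.
\]
If $X$ is a Fano 3-fold and $\cM\sim_\QQ-nK_X$, then $\lambda_m\le h^0(-mK_X)$.
\end{theorem}

For example, we obtain the constant $8/9$ if $h^0(-2K_X)\le1$, and $1/2$ if $h^0(-3K_X)\le3$, for every $k$. There is a weaker version for all isolated compound Du Val points (Theorem \ref{thm:cDV}). The main application is the following.

\begin{theorem}[= Theorem \ref{thm:rigid}]\label{intro:rigid}
Let $X\subset\PP(a_0,a_1,\dots)$, where $a_0\le a_1\le\cdots$, be a prime Fano 3-fold in one of the families of \cite[Tables 1 and 2]{KOP}, quasismooth along the singular locus of the ambient space. Then $X$ is birationally rigid in each of the following cases.
\begin{enumerate}
\item The Gorenstein singular points of $X$ are of type $cA_k$, with $k$ arbitrary. Moreover $X$ is a hypersurface with $(-K_X)^3<1/5$, or a hypersurface in family No.~17, or has codimension two and $(-K_X)^3\le1/10$.
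\item The Gorenstein singular points of $X$ are arbitrary. Moreover $a_1\ge3$, or $X$ is a hypersurface in one of the families No.~52, 64, 73, 77, 89.
\end{enumerate}
\end{theorem}

Part (1) covers $69+12$ families and part (2) covers $34+8$. Some restriction on the family is needed.

\begin{theorem}[= Theorem \ref{thm:nonrigid}]
The hypersurface families No.~6, 10 and 14 contain prime Fano 3-folds that are not birationally rigid and are quasismooth away from one point, of type $cA_7$, $cA_9$ and $cA_{11}$ respectively.
\end{theorem}

\subsection{Approach for the local inequalities}

Write the singularity as $x_1x_2+g(x_3,x_4)=0$. Kawakita's classification shows that, for $m\le k+1$ and $k\ge3$, the multiplier ideal above vanishes to order $m$ on the surface $x_1=x_2=0$. Corti's surface inequality bounds the one-dimensional part of the multiplier subscheme in terms of $D_1\cdot D_2$. If $\mult_P(D_1\cdot D_2)$ is small, this part accounts for little of the vanishing, and the rest is an embedded point. Nadel vanishing lifts the embedded point to sections of $-mK_X$.

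\subsection{Rigidity of singular Fano varieties}

Curves, smooth points and quotient points are treated in \cite{KOPP}, following \cite{CPR,CP}. So we only have to exclude Gorenstein singular points. In all but 22 of the 81 families this follows quickly from our inequalities. In those 22, the same method shows that the quadratic part of the equation at $P$ is in special position. We then either bound $k$, or compute the valuation on the whole coordinate ring and find that $\cM$ has a fixed component.

Eleven families of \cite{KOP} remain undecided. We also do not claim that the new constants in Theorem \ref{intro:local} are optimal.

\begin{question}
Is a bound on $k$ needed for the hypersurface families No.~11, 15, 18, 21, 29, or for the codimension two families No.~8, 14, 20, 24, 31, 37?
\end{question}

\subsection{Other works on local inequalities}

The case $k=1$ of Theorem \ref{thm:KOP} is in \cite{KOPP}. Chang, Chen and Okada \cite{CCO} find the optimal local constants $\frac1{k-2},\frac16,\frac1{12},\frac1{30}$ for $cD_k,cE_6,cE_7,cE_8$ points. They prove rigidity for 36 hypersurface families with $cD_k$ points, where $k$ is bounded by a number between 4 and 7. Non-rigid sextic double solids with $cA_k$ points are constructed in \cite{Pae}.

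The idea of comparing the colength of a multiplier ideal with a number of sections comes from work of Stibitz, Zhuang and Liu on Fano varieties of high dimension \cite{SZ,Zhu,LZ}. There one passes to a linear section on which the non-klt locus is finite. Here we stay on the 3-fold and allow non-klt curves.

\section{Preliminaries}

In this section $P\in X$ is a Gorenstein terminal 3-fold singularity with maximal ideal $\fm$, and $\cM$ is a mobile linear system of divisors that are Cartier at $P$. The last condition is automatic if $X$ is $\QQ$-factorial. Curves are reduced and irreducible. For general $D_1,D_2\in\cM$ and a given $n>0$, we write
\[
D_1\cdot D_2=\sum e_CC,\qquad \mu=\frac{\mult_P(D_1\cdot D_2)}{n^2}.
\]

\subsection{Multiplier ideals}

For a prime divisor $E$ over $X$, let $v_E$ be its valuation and $a_E(X)$ its discrepancy. The multiplier ideal $\cJ(c\cM)\subset\cO_{X,P}$ consists of the functions $h$ with
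\[
v_E(h)\ge\lfloor c\,v_E(\cM)\rfloor-a_E(X)
\]
for all $E$ whose centre contains $P$. If it is nontrivial along a curve $C$, then $c\mult_C\cM\ge1$ \cite[Proposition 9.5.13]{Laz}. For an ideal $J$ we put $J^{\rm sat}=\bigcup_i(J:\fm^i)$.

\begin{lemma}\label{lem:cost}
Let $C$ be a curve through $P$ with ideal $I_C$, and let $j\ge1$. If $I_C^{j-1}\not\subset\cJ(c\cM)$ at the generic point of $C$, then $c^2e_C\ge4j$.
\end{lemma}

\begin{proof}
At the generic point of $C$, the ideal $I_C^{j-1}$ is generated by $(j-1)$-th powers of regular parameters. So $u^{j-1}\notin\cJ(c\cM)$ for some regular parameter $u$. Then $(X,(1-j)(u=0)+c'\cM)$ is not log canonical along $C$ for any $c'>c$, and the same holds on a general surface transversal to $C$.

We apply \cite[Theorem 3.1]{Cor00}. It states that if $(1-b_1)\Delta_1+(1-b_2)\Delta_2+c'\mathcal L$ is not log canonical on a smooth surface germ, with $\Delta_1+\Delta_2$ a normal crossing curve, $\mathcal L$ mobile, $b_i\ge0$ and $b_2\le1$, then $c'^2\mathcal L^2>4b_1b_2$. Take $(b_1,b_2)=(j,1)$ and let $c'$ tend to $c$.
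\end{proof}

When $X$ is a Fano 3-fold we put $A=-K_X$. We trivialize $\cO_X(A)$ at $P$ and let $R_m\subset\cO_{X,P}$ be the image of $H^0(X,mA)$.

\begin{lemma}\label{lem:nadel}
Let $X$ be a Fano 3-fold, $\cN\sim_\QQ NA$ a mobile linear system and $J=\cJ(c\cN)$. Suppose that $cN<m+1$, or that $cN=m+1$ and $\cN$ defines a generically finite map. Then $J^{\rm sat}=J+(J^{\rm sat}\cap R_m)$.
\end{lemma}

\begin{proof}
On a log resolution $\pi\colon\tilde X\to X$, write $\pi^*\cN$ as the sum of a free system of class $M$ and a fixed $\QQ$-divisor $B$. The divisor
\[
L=(m+1)\pi^*A-cB\equiv(m+1-cN)\pi^*A+cM
\]
is nef and big. By the global and relative Kawamata--Viehweg vanishing theorems, the subsheaf $\mathcal F=\pi_*\cO(K_{\tilde X}+\lceil L\rceil)$ of $\cO_X(mA)$ has $H^1(X,\mathcal F)=0$. Its stalk at $P$ is $J$. Every element of $J^{\rm sat}/J$ is a global section of $\cO_X(mA)/\mathcal F$ supported at $P$, so it lifts to $H^0(X,mA)$.
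\end{proof}

\subsection{\texorpdfstring{Divisorial contractions to $cA_k$ points}{Divisorial contractions to cAk points}}

As in \cite{KOP}, a \emph{divisorial contraction} $Y\to X$ has terminal source, relatively ample $-K_Y$ and a prime divisor $E$ as its exceptional locus. For a divisor $E$ with centre $P$ we put $\fa_i=\{h\in\cO_{X,P}\mid v_E(h)\ge i\}$.

\begin{theorem}[{\cite[Theorem 1.13]{Kaw03}; see \cite[Theorems 2.16, 3.7 and Lemma 3.4]{KOP}}]\label{thm:kaw}
Let $E$ be the exceptional divisor of a divisorial contraction of discrepancy $a$ to a $cA_k$ point $P$, where $k\ge3$. The germ can be identified analytically with
\[
x_1x_2+g(x_3,x_4)=0,\qquad \ord g=k+1,
\]
so that the contraction is the blowup with weights $(r_1,r_2,a,1)$, where $r_1+r_2=(k+1)a$ is the weight of $g$. The ideal $\fa_i$ is generated by the monomials of weight at least $i$, and $\bigoplus\fa_i/\fa_{i+1}$ is the hypersurface ring defined by the least weight part of the equation. If $v_E(\cM)>an$, then $\mu>a/r_1+a/r_2$.
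\end{theorem}

The next lemma is standard when $X$ is $\QQ$-factorial \cite[(2.10)]{Cor95}.

\begin{lemma}\label{lem:extract}
If $P$ is a non-canonical centre of $(X,\frac1n\cM)$ and $\mu\le1$, then there is a divisorial contraction to $P$ whose exceptional divisor satisfies $v_E(\cM)>na_E(X)$.
\end{lemma}

\begin{proof}
Since $\mu\le1$, we have $\mult_C\cM\le n$ for all curves $C$ through $P$. After shrinking $X$, the pair is canonical away from $P$. Let $c<1/n$ be the canonical threshold. There are finitely many exceptional divisors $E$ with $a_E(X)=c\,v_E(\cM)$, and they lie over $P$. Choose one for which the function $v_E/a_E(X)$ on $\cO_{X,P}$ is maximal in the pointwise partial order.

By \cite[Corollaries 1.4.3 and 1.3.2]{BCHM} there is a projective birational morphism $Y\to X$ with exceptional locus $E$ and with $-E$ relatively ample. Let $E'$ be exceptional over $Y$. Then $v_{E'}\ge v_{E'}(E)\,v_E$ on $\cO_{X,P}$, so
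\[
a_{E'}(Y)=a_{E'}(X)-a_E(X)v_{E'}(E)\ge c\,v_{E'}(\cM)-c\,v_E(\cM)v_{E'}(E)\ge0.
\]
If $a_{E'}(Y)=0$, then $E'$ also computes $c$ and $v_{E'}/a_{E'}(X)\ge v_E/a_E(X)$. This contradicts the choice of $E$. Hence $Y$ is terminal.
\end{proof}

Let $F$ be an equation in $(\CC^4,0)$ of the germ in Theorem \ref{thm:kaw}, so that $F$ is a unit times $x_1x_2+g$. Put
\[
\Sigma=(x_1=x_2=0)\subset\CC^4,\qquad \Pi=T_0\Sigma.
\]
The plane $\Pi$ is the kernel of the quadratic part of $F$. On $\Sigma$, the function $F$ has order $k+1$ and its partial derivatives have order at least $k$. On any line through $0$ with direction in $\Pi$, the function $F$ has order at least $4$.

\begin{lemma}\label{lem:tangent}
Let $C\subset X$ be a curve that is smooth at $P$, with parameter $s$. Write $dF=s^i\omega+O(s^{i+1})$ along $C$, where $\omega$ is a nonzero linear form on $\CC^4$.
\begin{enumerate}
\item If $i<k$, then $x_1$ and $x_2$ have order at least $i$ on $C$, and $\omega|_\Pi=0$.
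\item If $2i\le k$, then $\omega$ divides the quadratic part of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $C$, the form $dF$ is a unit times $x_2dx_1+x_1dx_2+dg$, and the coefficients of $dg$ have order at least $k$. So if $i<k$, the smaller of the orders of $x_1$ and $x_2$ is $i$, and $\omega\in\langle dx_1,dx_2\rangle$. The sum of the two orders is at least $k+1$. If $2i\le k$, they are therefore different, and $\omega$ is proportional to $dx_1$ or $dx_2$.
\end{proof}

\section{Local inequalities}

\subsection{Main inequality}

\begin{setting}\label{set:local}
Let $P\in X$ and $\cM$ be as in the previous section. Let $E$ be a prime divisor with centre $P$ and discrepancy $a$, such that $v_E(\cM)>an$. For $m\ge1$ put
\[
\cJ_m=\cJ\big(\tfrac{m+1-\varepsilon}n\cM\big),\qquad I_m=\cJ_m^{\rm sat},\qquad \lambda_m=\dim I_m/\cJ_m.
\]
For a curve $C$ through $P$, let $j_m(C)$ be the least $j\ge0$ with $I_C^j\subset\cJ_m$ at the generic point of $C$. Put $q_m=\sum_Cj_m(C)\mult_PC$.
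\end{setting}

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}
\item $\cJ_m\subset\fa_{ma}$.
\item A function that vanishes to order at least $j_m(C)$ along every $C$ lies in $I_m$. We have $I_m=\cO_{X,P}$ if and only if $q_m=0$. If $q_m=1$, then $I_m$ is the ideal of a curve that is smooth at $P$.
\item If $j_m(C)>0$, then $4n^2j_m(C)<(m+1)^2e_C$. Consequently $4q_m<(m+1)^2\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\frac{m+1-\varepsilon}nv_E(\cM)\ge(m+1)a$. Since $\cM$ is mobile, $I_m$ is the intersection of the primary components of $\cJ_m$ that belong to curves, which gives (2). Part (3) follows from Lemma \ref{lem:cost} and $\mu>0$.
\end{proof}

If $E$ is as in Theorem \ref{thm:kaw} and $m\le k+1$, restriction to $\Sigma$ defines a surjection
\[
\rho_m\colon\cO_{X,P}\to\CC[x_3,x_4]/(x_3,x_4)^m.
\]
On $\fm$, the map $\rho_2$ is $h\mapsto dh|_\Pi$.

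\begin{proposition}\label{prop:length}
In this situation $\rho_m(\fa_{ma})=0$. If $q_m\le m$, then
\[
\lambda_m\ge\dim\rho_m(I_m)\ge\binom{m-q_m+1}2.
\]
\end{proposition}

\begin{proof}
A monomial in $x_3,x_4$ of weight at least $ma$ has degree at least $m$. This proves the first claim, and the first inequality follows from Lemma \ref{lem:basic}(1).

Take a general linear projection $\CC^4\to\CC^2$ in the coordinates $x_i$. It is an isomorphism on $\Sigma$. It maps the germ of each curve $C$ with $j_m(C)>0$ to a plane curve of multiplicity at most $\mult_PC$. Let $h_C$ be the pullback of an equation of this plane curve. Then $h=\prod h_C^{j_m(C)}$ lies in the analytic ideal generated by $I_m$, and $h|_\Sigma$ has order at most $q_m$. Multiplication by $h$ therefore embeds the polynomials in $x_3,x_4$ of degree less than $m-q_m$ into $\rho_m(I_m)$.
\end{proof}

\begin{theorem}\label{thm:local}
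In Setting \ref{set:local}, let $P$ be of type $cA_k$. If $0\le p<m$ and $\lambda_m<\binom{p+2}2$, then
\[
\mu>\max\Big\{\frac4{k+1},\ \frac{4(m-p)}{(m+1)^2}\Big\}.
\]
\end{theorem}

\begin{proof}
The first bound is Theorem \ref{thm:KOP}. The second number is at most $1$ and less than $4/(m+1)$. So we may assume that $\mu\le1$, hence $k\ge4$, and that $m<k$. By Lemma \ref{lem:extract} we may take $E$ as in Theorem \ref{thm:kaw}. Proposition \ref{prop:length} gives $q_m\ge m-p$, and we conclude by Lemma \ref{lem:basic}(3).
\end{proof}

\subsection{Compound Du Val points}

\begin{theorem}\label{thm:cDV}
In Setting \ref{set:local}, if $\lambda_m<m$, then $\mu>4/(m+1)^2$.
\end{theorem}

\begin{proof}
Otherwise $q_m=0$, so $\lambda_m$ is the colength of $\cJ_m$. A general $h\in\fm$ cuts out a Du Val surface. By inversion of adjunction $(X,(h=0))$ is purely log terminal, so $v_E(h)\le a$. Thus $h^{m-1}\notin\cJ_m$ by Lemma \ref{lem:basic}(1), and $\lambda_m\ge m$.
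\end{proof}

\subsection{Inequalities on Fano 3-folds}

If $X$ is a Fano 3-fold and $\cM\sim_\QQ nA$, then Lemma \ref{lem:nadel} gives
\begin{equation}\label{eq:lift}
I_m=\cJ_m+(I_m\cap R_m).
\end{equation}

\begin{corollary}\label{cor:fano}
In this situation $\lambda_m\le h^0(mA)$, and the following hold.
\begin{enumerate}
\item If $P\in\Bs|A|$, in particular if $|A|$ is empty, then $q_1\ge1$ and $\mu>1$.
\item If $h^0(2A)\le1$, then $\mu>4/9$. If $h^0(3A)\le2$, then $\mu>1/4$.
\item Let $P$ be of type $cA_k$. If $h^0(2A)\le1$, then $\mu>8/9$. If $h^0(3A)\le3$, then $\mu>1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bound on $\lambda_m$ follows from \eqref{eq:lift}, and (2) then follows from Theorem \ref{thm:cDV}. In (1), both $R_1$ and $\cJ_1$ lie in $\fm$, hence so does $I_1$.

In (3) we may assume $\mu\le1$. Then $k\ge4$, we may take $E$ as in Theorem \ref{thm:kaw}, and $R_m$ contains a unit by (1). Let $m=2$ or $3$, according to the case. As $h^0(mA)<\binom{m+1}2$, Proposition \ref{prop:length} shows that $q_m\ne0$. So $I_m$ contains no unit, and $\lambda_m\le h^0(mA)-1$. Apply Theorem \ref{thm:local} with $p=m-2$.
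\end{proof}

\section{Fano 3-fold weighted complete intersections}

We write No.~$i$ for the families in \cite[Table 1]{KOP} and No.~$i^*$ for those in \cite[Table 2]{KOP}. The coordinates are $x,y,z,t,w$, or $x,y,z,t,v,w$ in codimension two, with weights $a_0\le a_1\le\cdots$. The coordinate points are $P_x,P_y,\dots$. A hypersurface has equation $F$, of degree $d=a_1+\dots+a_4$. We write $M\in F$ if the monomial $M$ occurs in $F$.

\begin{theorem}\label{thm:rigid}
Let $X$ be a Fano 3-fold in one of these families, with $\Cl X=\mathbb ZA$, which is quasismooth along the singular locus of the ambient space. If condition (1) or (2) of Theorem \ref{intro:rigid} holds, then $X$ is birationally rigid.
\end{theorem}

The proof occupies this section.

\subsection{Locating the centre}

Suppose that $X$ is not rigid. Fix a Mori fibre space $V\to T$ with $V$ birational but not isomorphic to $X$. Fix a very ample system $|-n_0K_V+H|$, with $H$ the pullback of an ample divisor on $T$. Choose the birational map $X\dashrightarrow V$ so that the transform $\cM\subset|nA|$ of this system has least $n$. By the Noether--Fano inequality and \cite[(2.10)]{Cor95}, there is a divisorial contraction to $X$ whose exceptional divisor $E$, of discrepancy $a$, satisfies $v_E(\cM)>an$.

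By \cite[Propositions 5.5 and 5.12]{KOPP}, its centre is neither a curve nor a smooth point. The only divisorial contraction to a terminal quotient point is the Kawamata blowup. If $(X,\frac1n\cM)$ is not canonical along such a blowup, then the blowup initiates a self-link \cite[Proposition 5.15]{KOPP}, and composing with it lowers $n$ \cite[Lemma 4.2]{CPR}. So the pair is canonical along every Kawamata blowup, and the centre of $E$ is a Gorenstein singular point $P$. It lies in the smooth locus of the ambient space. It is not of type $cA_1$, by \cite[Propositions 6.11 and 6.15]{KOP}. We derive a contradiction, using the notation of Setting \ref{set:local}.

Put $\deg C=A\cdot C$. If a form of degree $e$ vanishes at $P$ but not on the curve $C$, then
\begin{equation}\label{eq:bezout}
\mult_PC\le e\deg C.
\end{equation}
Since $\sum e_C\deg C=n^2A^3$, Lemma \ref{lem:basic}(3) gives
\begin{equation}\label{eq:degree}
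\sum_Cj_m(C)\deg C<\frac{(m+1)^2}4A^3.
\end{equation}

\begin{lemma}
The point $P$ is not a base point of $|A|$.
\end{lemma}

\begin{proof}
Otherwise $\mu>1$, and some curve $C\ni P$ has $\deg C<A^3$, by Corollary \ref{cor:fano}(1) and \eqref{eq:degree}. If $k_{\mathrm{cA}}\ge3$, the isolating classes of \cite[Lemmas 6.8--6.10, 6.12 and 6.13]{KOP} give $\mu\le4/(k_{\mathrm{cA}}+1)\le1$. In No.~25, $X$ is quasismooth along $\Bs|A|$ by \cite[Lemma 6.9]{KOP}. The remaining families are Nos.~32, $45^*$ and $64^*$:
\[
X_{16}\subset\PP(1,2,3,4,7),\quad X_{10,12}\subset\PP(1,2,4,5,5,6),\quad X_{12,16}\subset\PP(1,2,5,6,7,8),
\]
with $A^3=\frac2{21},\frac1{10},\frac2{35}$. By \eqref{eq:bezout}, $x$ vanishes on $C$. Likewise, a quotient of two forms of the same degree $e\le1/A^3$ is constant on $C$ if its denominator does not vanish at $P$.

In No.~32 we have $y(P)\ne0$ by \cite[Lemma 6.9]{KOP}. So $z^2/y^3$ and $t/y^2$ are constant on $C$. This is impossible, as $w^2y\in F$ by quasismoothness at $P_w$.

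In the other two families, if $y(P)\ne0$, then every coordinate can be compared with $y$ in degree at most $10$, respectively $14$, and $C$ would be a point. So $y(P)=0$, and $y$ vanishes on $C$. Quasismoothness at the coordinate points now gives the following equations, up to scaling.

In No.~$45^*$ we have $w^2+z^3=0$ on $C$. Since $P$ is not on the singular line $\PP(5,5)$, it follows that $zw\ne0$ at $P$. Then $t^2/zw$ and $v^2/zw$ are constant on $C$, which is impossible. In No.~$64^*$, projection from $P_w\notin X$ maps $C$ onto the irreducible curve $(vz+t^2=0)\subset\PP(5,6,7)$. That curve has degree $2/35=A^3$, a contradiction.
\end{proof}

We may now assume that $P=P_x$, and we work in the chart $x=1$. Then $R_m$ is the image of the polynomials of weighted degree at most $m$. We may add to any coordinate a polynomial in the other coordinates of at most the same degree, without constant term.

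Let $l$ be the second largest weight if a pure power of $w$ occurs in a homogeneous equation of $X$, and the largest weight otherwise. On every curve through $P$, some coordinate of weight at most $l$ other than $x$ is not identically zero. So \eqref{eq:bezout} gives
\begin{equation}\label{eq:l}
\mult_PC\le l\deg C,\qquad \mu\le lA^3.
\end{equation}

\subsection{Families settled by the inequalities}

The numerical statements below are read off from the tables of \cite{KOP}.

If $a_1\ge3$, then $h^0(2A)=1$ and $lA^3\le5/12$. In Nos.~52, 64, 73, 77 and 89 we have $h^0(3A)=2$ and $lA^3\le1/4$. Both cases contradict Corollary \ref{cor:fano}(2). This proves the theorem under condition (2). From now on $P$ is of type $cA_k$.

Let $a_1=2$, and suppose that $X$ is not in No.~32 or 38. Then $lA^3\le1/2$. If $h^0(3A)\le3$, this contradicts Corollary \ref{cor:fano}(3). Otherwise $X$ is in No.~19 or 22, that is, $X_{12}\subset\PP(1,2,3,3,4)$ or $X_{14}\subset\PP(1,2,2,3,7)$. Here $R_3=\langle1,y,z,t\rangle$, $k\ge8$ and $q_3\le1$. Proposition \ref{prop:length} and \eqref{eq:lift} force $q_3=1$ and $y,z,t\in I_3$. So $X$ contains the $w$-axis, which is impossible because $P_w\notin X$.

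The families that remain are listed in Table \ref{tab}. Except in No.~25 we have $lA^3\le1$, so $k\ge4$ by Theorem \ref{thm:KOP}. In No.~25 we have $k\ge3$. Thus Theorem \ref{thm:kaw} applies.

\begin{table}[ht]
\centering
\caption{The remaining hypersurfaces $X_d\subset\PP(1,a_1,\dots,a_4)$}\label{tab}
\begin{tabular}{cclcc@{\qquad}cclcc}
\toprule
No.&$d$&$a_1,\dots,a_4$&$A^3$&$l$&No.&$d$&$a_1,\dots,a_4$&$A^3$&$l$\\
\midrule
17&12&1,3,4,4&1/4&4&46&21&1,3,7,10&1/10&10\\
25&15&1,3,4,7&5/28&7&47&21&1,5,7,8&3/40&8\\
26&15&1,3,5,6&1/6&6&51&22&1,4,6,11&1/12&6\\
30&16&1,3,4,8&1/6&4&53&24&1,3,8,12&1/12&8\\
31&16&1,4,5,6&2/15&6&54&24&1,6,8,9&1/18&9\\
32&16&2,3,4,7&2/21&7&62&26&1,5,7,13&2/35&7\\
34&18&1,2,6,9&1/6&6&67&28&1,4,9,14&1/18&9\\
35&18&1,3,5,9&2/15&5&70&30&1,4,10,15&1/20&10\\
36&18&1,4,6,7&3/28&7&71&30&1,6,8,15&1/24&8\\
38&18&2,3,5,8&3/40&8&82&36&1,5,12,18&1/30&12\\
41&20&1,4,5,10&1/10&5&88&42&1,6,14,21&1/42&14\\
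\bottomrule
\end{tabular}
\end{table}

\subsection{The quadratic part of the equation}

Put $S=X\cap(y=0)$ and $\Gamma=X\cap(y=z=0)$. If $a_1=1$, then $S$ is a prime divisor, because its class generates $\Cl X$. In that case \eqref{eq:bezout} and \eqref{eq:degree} show that $S$ contains every curve with $j_m(C)>0$ for some $m\le3$.

In No.~34 the curve $\Gamma$ has a Weierstrass equation, so it is reduced and irreducible, of degree $1/3$. All other curves through $P$ have degree at least $1/2$. By \eqref{eq:degree}, in this family $j_m(C)\le1$ for $m\le3$.

\begin{lemma}\label{lem:q}
Every curve with $j_2(C)>0$ has $\deg C\ge A^3$. Moreover $q_1=0$ and $q_2\le2$. In Nos.~25, 32 and 38 we have $q_2\le1$.
\end{lemma}

\begin{proof}
Except in No.~25, this follows from \eqref{eq:l} and Lemma \ref{lem:basic}(3). In No.~25, suppose that the $w$-axis $L$ lies in $X$. Then $w^2y\in F$. The Kawamata blowup of $P_w$ has weights $\frac17(1,3,4)$ on $x,z,t$ and discrepancy $\frac17$, and $L$ is given there by $z=t=0$. The pair is canonical along this blowup, so $3\mult_L\cM\le n$ and $j_1(L)=j_2(L)=0$. Every curve other than $L$ satisfies $\mult_PC\le4\deg C$. Since $4A^3=5/7$, the claims follow from \eqref{eq:degree}.
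\end{proof}

\begin{lemma}\label{lem:a}
We have $a=1$ and $r_1,r_2\ge2$. In No.~25 we also have $dy|_\Pi\ne0$.
\end{lemma}

\begin{proof}
Since $q_1=0$, the map $R_1\to\cO_{X,P}/\fa_a$ is surjective. The functions $1,x_4,\dots,x_4^{a-1}$ are independent in the target. So if $a>1$, then $a=2$, $a_1=1$ and $v_E(y)=1$.

In this case $1,y,y^2,y^3,yx_3$ are independent modulo $\fa_4$. As $q_2\le2$, we have $y^2\in I_2\subset R_2+\fa_4$. So the first four functions lie in $R_2+\fa_4$, which is impossible if $\dim R_2=3$. The only other case is No.~34, where $\dim R_2=4$. There $y\in I_2$, so all five functions lie in $R_2+\fa_4$, which is again impossible. Hence $a=1$.

Except in No.~25, the inequalities $1\ge\mu>1/r_1+1/r_2$ give $r_1,r_2\ge2$. In No.~25, the space $\cO_{X,P}/\fa_2$ has dimension at least $3$, with equality exactly when $r_1,r_2\ge2$. The image of $R_2$ in it is spanned by $1$ and $y$. So $q_2=1$, and the image of $I_2$ has codimension at most $2$ and lies in $\langle y\rangle$. Thus the dimension is $3$ and $y\notin\fa_2=(x_1,x_2)+\fm^2$.
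\end{proof}

\begin{lemma}\label{lem:degenerate}
The plane $\Pi$ contains a nonzero vector $\tau$ with $dy(\tau)=dz(\tau)=0$. In Nos.~32 and 38 one can take $\tau=\partial_w$.
\end{lemma}

\begin{proof}
In Nos.~32 and 38 we have $R_2=\langle1,y\rangle$. Hence $q_2=1$ by Proposition \ref{prop:length}, and $I_2=I_C$ with $\deg C<\frac94A^3<1/a_3$. So $C$ is the $w$-axis. By \eqref{eq:lift}, the forms $dy,dz,dt$ have rank at most one on $\Pi$. This means that $\partial_w\in\Pi$.

Now let $a_1=1$, and suppose that $y,z$ are coordinates on $\Pi$. Put $m=3$ in No.~34 and $m=2$ otherwise. We enlarge $\cM$ by the surface $S$. Choose $\nu$ such that $(N-\nu n)A$ is very ample, where $N=\nu\,v_E(\cM)$. Let $\cN\subset|NA|$ be spanned by $NS$ and $\nu\cM+|(N-\nu n)A|$, and put $J=\cJ(\frac{m+1}N\cN)$. Since $v_E(\cN)\ge N$, we have $J\subset\fa_m$. Lemma \ref{lem:nadel} gives
\[
\rho_m(J^{\rm sat})\subset\rho_m(R_m).
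\]
We have $R_2=\langle1,y,y^2\rangle$ if $m=2$, and $R_3=\langle1,y,y^2,y^3,z,yz\rangle$ if $m=3$. In both cases $\rho_m(z^{m-1})\notin\rho_m(R_m)$. To reach a contradiction it is enough to show that $z\in J$ at the generic point of every curve $C\ni P$ along which $J$ is nontrivial.

Put $c=\nu/N<1/n$. For $0\le\sigma<1$, comparing valuations gives
\[
J\supset\cJ(\sigma S+(m+1-\sigma)c\cM).
\]
Taking $\sigma=0$ shows that $J\supset\cJ_m$, so $j_m(C)>0$ and $C\subset S$. Now fix $\sigma$ so close to $1$ that $c'=(m+1-\sigma)c<m/n$. Let $\beta$ be the coefficient of $C$ in $D_1\cdot S$, so that $\beta\deg C\le nA^3$.

If $S$ is singular along $C$, then $\beta\ge2\mult_C\cM>2n/(m+1)\ge n/m$. Otherwise we use the restriction theorem \cite[Theorem 9.5.1]{Laz}, which says that $\cJ(S,\Delta|_S)\subset\cJ(\sigma S+\Delta)\cO_S$ where $X$ and $S$ are smooth. It gives
\begin{equation}\label{eq:restrict}
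J\cO_S\supset\cO_S(-\lfloor c'\beta\rfloor C)
\end{equation}
at the generic point of $C$, so again $\beta>n/m$. In both cases $\deg C<mA^3$.

It follows that $\deg C<1/a_2$. Indeed, $mA^3\le1/a_2$ except in Nos.~17, 25 and 31. In these families $P_z\notin X$ by quasismoothness, so $4A$, $28A$ and $30A$, respectively, are Cartier. Thus $\deg C$ is at most $1/4$, $9/28$ and $7/30$, respectively. By \eqref{eq:bezout} we get $C\subset\Gamma$.

In No.~34 we are done, because $j_3(C)\le1$. Let $m=2$. The quadratic part of $F$ is nondegenerate on the $(t,w)$-plane, so $\Gamma$ has a node at $P$ and $S$ is generically smooth along $C$. Lemma \ref{lem:q} gives $\beta\le n$, so $\lfloor c'\beta\rfloor\le1$. Also $J\supset y\cJ(c'\cM)\supset y\cJ_1$ and $q_1=0$, so $y\in J$ at the generic point of $C$. Together with \eqref{eq:restrict}, this shows that $z\in J$ there.
\end{proof}

\subsection{Computing the valuation}

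\begin{lemma}\label{lem:basis}
Let $u_1,\dots,u_e$ be polynomials that vanish at $P$ but not on $X$, with assigned weights $\wt u_i\le v_E(u_i)$. Extend $\wt$ and $\deg$ additively to monomials in the $u_i$. Suppose that a set $\cB$ of such monomials has the following properties.
\begin{enumerate}
\item The elements of $\cB$ of degree at most $n$ span $R_n$.
\item For each $i$, the elements of $\cB$ of weight $i$ are independent in $\fa_i/\fa_{i+1}$.
\end{enumerate}
Then $\wt u_i>\deg u_i$ for at least two indices $i$.
\end{lemma}

\begin{proof}
Expand the equation $h$ of a member of $\cM$ as in (1). By (2), every monomial that occurs has weight at least $v_E(h)>n$. So it is divisible by some $u_i$ with $\wt u_i>\deg u_i$. If there were only one such $u_i$, it would give a fixed component of $\cM$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $k\ge4$ and $a_2\ge3$. The coordinates $y,z,t,w$ cannot be relabelled as $s,\eta,\xi,\zeta$ in such a way that $d=2\deg s+\deg\eta$, $\deg\eta\le2\deg s$ and
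\[
F=s^2\eta+sb+c,\qquad b,c\in(\eta,\xi,\zeta)^2\subset\CC[\eta,\xi,\zeta].
\]
\end{proposition}

\begin{proof}
Suppose that they can. Along the $s$-axis we have $dF=s^2d\eta$. By Lemma \ref{lem:tangent}(2), $\eta$ divides the quadratic part of $F$. Write
\[
F=\eta U+G(s,\xi,\zeta),\qquad U=s^2+sb_1+c_1,
\]
with $b_1,c_1\in(\eta,\xi,\zeta)\subset\CC[\eta,\xi,\zeta]$. Here $G\ne0$ has degree at most one in $s$. The quadratic part of $F$ has rank two. After interchanging $\xi$ and $\zeta$ if necessary, and a permitted linear change of $\zeta$, the linear part of $U$ is $\zeta+\alpha\eta$. Let $W$ be the least weight of a monomial of $G$ for $\wt(s,\xi,\zeta)=(1,1,2)$.

\emph{Step 1: $W\ge k+1$.} Replacing $\zeta$ by $\zeta+\alpha\eta$ does not change $G$, and degrees play no role in this step. So we may assume here that $\alpha=0$. Suppose that $W\le k$, and let $\ord$ denote the order at $P$ of the restriction to $\Sigma$. The functions $s,\xi$ are coordinates on $\Sigma$, and $\eta,\zeta$ have order at least $2$. The derivatives
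\[
F_\zeta=\eta U_\zeta+G_\zeta,\qquad F_\eta=U+\eta U_\eta
\]
have order at least $k$. Since $U_\zeta$ is a unit, $\ord\eta\ge W-2$. Since $U_\eta(P)=0$, it follows that $\ord U\ge\max\{3,W-1\}$. Hence $\ord(\eta U)>W$, and so $\ord G>W$.

As $\ord U\ge3$, on $\Sigma$ we have $\zeta=-Q(s,\xi)$ up to terms of order three, where $Q=s^2+\cdots$ is a quadratic form. So the weight $W$ part of $G$ is divisible by $\zeta+Q$. This is impossible, because it has degree at most one in $s$.

\emph{Step 2: a basis.} Since $r_1,r_2\ge2$, we have $v_E(\zeta)\ge2$. Therefore
\[
v_E(U)+v_E(\eta)=v_E(G)\ge W\ge r_1+r_2.
\]
Up to order and scalars, $U$ and $\eta$ have the same linear parts as $x_1$ and $x_2$. So $v_E(U)\le r_1$ and $v_E(\eta)\le r_2$, and equality holds throughout. The classes of $U,\eta,s,\xi$ then generate $\bigoplus\fa_i/\fa_{i+1}$.

Put $\wt(U,\eta)=(r_1,r_2)$. Let $\cB$ be the set of monomials in $s,\xi,\zeta,U,\eta$ that are divisible by neither $s^2$ nor $\eta U$. The substitutions
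\[
s^2\mapsto U-sb_1-c_1,\qquad \eta U\mapsto-G
\]
do not raise the degree and do not lower the weight. They strictly lower the grading in which $s$ counts $2$, $U$ counts $3$ and the other variables count $0$. So they rewrite any monomial in terms of $\cB$ in finitely many steps. This gives property (1) of Lemma \ref{lem:basis}, and it shows that the elements of $\cB$ of weight $i$ span $\fa_i/\fa_{i+1}$. The generating series of $\cB$ by weight is
\[
\frac{1+T}{(1-T)(1-T^2)}\cdot\frac{1-T^{r_1+r_2}}{(1-T^{r_1})(1-T^{r_2})}.
\]
This is the Hilbert series of $\bigoplus\fa_i/\fa_{i+1}$, so property (2) holds as well.

\emph{Step 3: weights and degrees.} We show that at most one of the five generators has weight greater than its degree, which contradicts Lemma \ref{lem:basis}. Neither $s$ nor $\xi$ does.

If $\deg\zeta\ge2$, then $\zeta$ does not either. Moreover $r_1+r_2=W\le d=\deg U+\deg\eta$, so $U$ and $\eta$ cannot both do so.

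If $\deg\zeta=1$, then $\zeta=y$ and $\deg\xi\ge3$. Since $d$ is the sum of the degrees of the four coordinates, $\deg s=\deg\xi+1$. As $S$ is irreducible, $G$ contains a monomial in $s$ and $\xi$ alone. So $W\le d/\deg\xi$, and
\[
r_1,r_2\le W-2\le\frac{\deg\eta+2}{\deg\xi}\le\deg\eta\le\deg U.
\]
Thus only $\zeta$ has weight greater than its degree.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:rigid}}

Let $\tau$ be as in Lemma \ref{lem:degenerate}. Recall that $F$ has order at least $4$ on the line $\CC\tau$. After a linear change of $t,w$, we have $\tau=\partial_w$ or $\tau=\partial_t$. In Nos.~17, 32 and 38 we may assume the former.

\medskip
\emph{Case 1: $\tau=\partial_w$.} Since $d<4a_4$, the $w$-axis lies in $X$. So $P_w\in X$, and the family is one of Nos.~17, 25, 26, 31, 32, 36, 38, 46, 47, 54. We have $F=w^2\eta+wb+c$, where $\eta(P)=0$ and $b,c\in(y,z,t)^2$. By quasismoothness at $P_w$, the polynomial $\eta$ contains a coordinate of degree $d-2a_4$, and we take $\eta$ as that coordinate. Except in No.~25, this contradicts Proposition \ref{prop:normal}. In No.~25 we have $\eta=y$, and Lemma \ref{lem:tangent}(1) gives $dy|_\Pi=0$, contrary to Lemma \ref{lem:a}.

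\medskip
\emph{Case 2: $\tau=\partial_t$.} Now $t^2,tw,t^3\notin F$. If $d=3a_3$, quasismoothness at $P_t$ forces $t^3\in F$. So the family is one of Nos.~25, 30, 31, 35, 41, 51, 62, 67, 71. In Nos.~30 and 41, quasismoothness shows that $F|_{y=z=0}$ is a product of two distinct factors $w-\alpha_it^2$. We take one of them as the new $w$, so that $t^4\notin F$ and $t^2w\in F$. In all nine families the $t$-axis now lies in $X$, and
\[
F=t^3f(y,z)+\kappa t^2w+(\text{terms of total degree at most two in }t,w),
\]
where $f(P)=0$ and $\kappa\in\CC$.

Suppose that $\kappa\ne0$. Then $d=2a_3+a_4$ and $a_4\le2a_3$. Replacing $w$ by $w+tf/\kappa$ removes the term $t^3f$. We then take the coefficient of $t^2$ as the new $w$. This gives the form in Proposition \ref{prop:normal}, with $s=t$ and $\eta=w$. So $k=3$, and $X$ is in No.~25.

Suppose that $\kappa=0$. Then $w^2\in F$, since otherwise $S$ would contain the plane $y=z=0$. So the $w$-axis is not in $X$, and $\mu\le a_3A^3$. Along the $t$-axis, $dF=t^i\omega+\cdots$ with $i\le3$ and $\omega\in\langle dy,dz\rangle$. Such an $\omega$ does not divide the quadratic part of $F$, so $k<2i\le6$ by Lemma \ref{lem:tangent}(2). Theorem \ref{thm:KOP} gives $a_3A^3>2/3$, which holds only in No.~25. There $1/r_1+1/r_2<5/7$ forces $k=5$, $r_1=r_2=3$ and $i=3$.

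\medskip
\emph{The two remaining cases in No.~25.} We have $r_1=r_2=r$, where $r=2$ if $\kappa\ne0$ and $r=3$ if $\kappa=0$. We claim that the coordinates can be chosen so that, in $(\CC^4,0)$,
\begin{equation}\label{eq:monomial}
(z,w)+\fm^r=(x_1,x_2)+\fm^r.
\end{equation}
Recall that $\partial_t\in\Pi$ and $dy|_\Pi\ne0$. If $r=2$, then $dw|_\Pi=0$ by Lemma \ref{lem:tangent}(1), and it suffices to add a multiple of $y$ to $z$.

Let $r=3$. By quasismoothness at $P_t$ we may assume that $F\equiv t^3z$ modulo $(y,z,w)^2$. By Lemma \ref{lem:tangent}(1), $dz|_\Pi=0$, and $x_1,x_2$ have order at least $3$ on the $t$-axis. Adding multiples of $y,y^2,yt$ to $w$, and a multiple of $y^2$ to $z$, we obtain
\[
(z-\gamma yt,w)+\fm^3=(x_1,x_2)+\fm^3
\]
for some $\gamma\in\CC$. Then $F$ has order at least $6$ on the surface $z-\gamma yt=w=0$. Modulo $y^2$, this restriction is $\gamma t^4y$. So $\gamma=0$, which proves the claim.

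By \eqref{eq:monomial}, every monomial of $F$ has weight at least $2r$ for $\wt(y,z,t,w)=(1,r,1,r)$, and the classes of $y,z,t,w$ generate $\bigoplus\fa_i/\fa_{i+1}$. The highest power of $t$ in $F$ is $t^r$. Its coefficient is $w$ if $r=2$. If $r=3$, its coefficient is $z$, after adding a multiple of $y^3$ to $z$. Let $M$ be $t^2w$ or $t^3z$ accordingly. It has weight $2r$ and degree $d$.

Let $\cB$ be the set of monomials in $y,z,t,w$ not divisible by $M$. The substitution $M\mapsto M-F$ lowers the exponent of $t$, without raising the degree or lowering the weight. The generating series of $\cB$ is $(1-T^{2r})(1-T)^{-2}(1-T^r)^{-2}$. As in Step 2 above, $\cB$ satisfies the hypotheses of Lemma \ref{lem:basis}. But the weights $(1,r,1,r)$ do not exceed the degrees $(1,3,4,7)$. This contradiction proves Theorem \ref{thm:rigid}. \qed

\section{Examples}

\begin{lemma}\label{lem:factorial}
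Let $X$ be a well-formed weighted hypersurface of dimension three. Suppose that it is quasismooth outside one point, which is a smooth point of the ambient space and an analytically factorial point of $X$. Then $\Cl X$ is generated by $\cO_X(1)$.
\end{lemma}

\begin{proof}
The affine cone is a hypersurface of dimension four that is factorial in codimension three. It is therefore factorial, by Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}.
\end{proof}

\subsection{Rigid examples}

Theorem \ref{thm:rigid} applies to 3-folds that are covered by neither \cite{KOP} nor \cite{CCO}.

\begin{example}
Consider general linear combinations of the following monomials:
\begin{align*}
\text{No.~46:}&\quad w^2x,\ wtx^4,\ t^3,\ z^7,\ y^8x^{13},\ y^{21}&&\text{on }\PP(1,1,3,7,10),\\
\text{No.~95:}&\quad w^2,\ t^3,\ z^{11},\ y^{13}x,\ z^5x^{36},\ y^7x^{31}&&\text{on }\PP(1,5,6,22,33).
\end{align*}
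The base loci are $\{P_x,P_w\}$ and $\{P_x,P_y\}$. Both hypersurfaces are quasismooth outside $P_x$, with the usual terminal quotient points of their families. At $P_x$ they have the singularities $x_1x_2+z^7+y^8$ and $w^2+t^3+z^5+y^7$. The first is factorial because $z^7+y^8$ is irreducible, and the second because its link is a homology sphere. By Lemma \ref{lem:factorial} and Theorem \ref{thm:rigid}, both 3-folds are birationally rigid. The first has a $cA_6$ point, while $k_{\mathrm{cA}}=3$. The second has a $cE_8$ point.
\end{example}

\subsection{Non-rigid examples}

For $r=2,3,4$, the hypersurfaces of degree $2r+4$ in $\PP(1,1,1,r,r+2)$ form the families No.~6, 10 and 14.

\begin{theorem}\label{thm:nonrigid}
For $r=2,3,4$, let $h=t^4,t^3x,t^3$ respectively. Let $X\subset\PP(1,1,1,r,r+2)$ be defined by a general linear combination $F$ of
\[
w^2,\quad wtx^2,\quad wz^{r+2},\quad txz^{r+3},\quad y^{2r+4},\quad h.
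\]
Then $X$ is a prime Fano 3-fold, it is quasismooth outside one $cA_{2r+3}$ point, and it is not birationally rigid.
\end{theorem}

\begin{proof}
We suppress the nonzero coefficients. By Bertini's theorem, $X$ is quasismooth outside $(w=y=tx=0)$. On this set $F_w=z^{r+2}$, which leaves $P_x$ and $P_t$. The point $P_t$ lies on $X$ only if $r=3$, and then $t^3x\in F$. So $X$ is quasismooth outside $P_x$. Its quotient points have type $\frac12(1,1,1)$ or $\frac13(1,1,2)$.

At $P_x$, put $t'=t+w+z^{r+2}$. Give $z$ weight $1$, and give $w$ and $t'$ weight $r+\frac52$. The least weight part of $F|_{y=0}$ is then $wt'-z^{2r+5}$. So the singularity is
\[
x_1x_2+y^{2r+4}+z^{2r+5}=0.
\]
It is an isolated $cA_{2r+3}$ point, and it is factorial because $y^{2r+4}+z^{2r+5}$ is analytically irreducible. By Lemma \ref{lem:factorial}, $X$ is a prime Fano 3-fold.

Now give $x,y,z,u,w$ the weights $r+1,1,1,r,2$, and let $h'=u^4,u^2x,u^3$ respectively. Let $X'$ be the hypersurface of degree $2r+4$ defined by
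\[
F'=u^2w^2+wx^2+uwz^{r+2}+xz^{r+3}+y^{2r+4}+h',
\]
with the same coefficients as $F$. Setting $t=1$ in $F$ and $u=1$ in $F'$ gives the same equation, with the same action of the $r$-th roots of unity. Hence $X\cap(t\ne0)\cong X'\cap(u\ne0)$.

On $(u=0)$, the derivatives $F'_y,F'_w,F'_x$ vanish together only at $P_w$. So the singular points of $X'$ on $(u=0)$ are $P_x$, of type $\frac1{r+1}(1,1,r)$, and $P_w$. Completing squares at $P_w$ gives
\[
(u^2+x^2+y^{2r+4}+z^{2r+4}=0)\big/\tfrac12(r,r+1,1,1),
\]
in the coordinates $u,x,y,z$. This is a terminal point of type $cAx/2$ \cite[Section 6]{KSB}. So $X'$ is terminal, and $-K_{X'}=\cO_{X'}(1)$ is ample.

The common open set has finite class group. Its complement in $X'$ is the irreducible surface $u=wx^2+xz^{r+3}+y^{2r+4}=0$. So $\Cl X'$ has rank one, and $X'$ is a $\QQ$-factorial Fano 3-fold of Picard number one. It is birational to $X$, but it is not isomorphic to $X$, which has no $cAx/2$ point.
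\end{proof}

\end{document}
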